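\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\vac}{\varnothing}
\newcommand{\ren}{\mathrm{ren}}

\title{Hamiltonians for polaron models up to the threshold of ultraviolet stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
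We remove the ultraviolet cutoff from polaron-type models without assuming any relation between the dispersion relations of the particle and the field. If these grow like $|p|^\gamma$, $0<\gamma\le2$, and $|k|^\beta$, and the form factor behaves like $|k|^{-\alpha}$, our condition is $d-2\alpha<\beta+\max\{\beta,\gamma\}$. After subtraction of finitely many perturbative counterterms, the cutoff Hamiltonians converge in the norm resolvent sense, with a rate. The exponent is sharp: beyond it, no energy subtraction gives a convergent and uniformly semibounded family. The resolvent is obtained from a fixed point equation that contains no divergent term.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns one particle in $\R^d$, $d\geq 1$, that is coupled linearly to a bosonic field. At total momentum $P$ the Hamiltonian acts on the symmetric Fock space $\cF$ over $L^2(\R^d)$ as
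\begin{equation}\label{eq:H}
H_v(P)=\Omega(P-\ud\Gamma(k))+\ud\Gamma(\omega)+\phi(v),\qquad
\phi(v)=\int v(k)(a_k+a_k^*)\,\ud k .
\end{equation}
If $v$ is not square integrable at infinity, one replaces it by a cutoff version $v_\Lambda$ and looks for numbers $E_\Lambda$ such that $H_{v_\Lambda}(P)-E_\Lambda$ converges. Nelson~\cite{Ne} did this for the model that bears his name.

Lampart~\cite{La} proved strong resolvent convergence for all subcritical interactions when the bosons are massive and $\Omega$, $\omega$ both grow linearly or both grow quadratically. The case in which $\omega$ grows more slowly than $\Omega$, as it does in Nelson's model, is discussed in~\cite[Rem.~1.3]{La}. Further restrictions are expected there, but they are not determined. We determine the threshold in this case. We also prove norm resolvent convergence throughout, including for the models of~\cite{La}.

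\subsection{Ultraviolet scaling}

We first explain the threshold heuristically. Let $\Omega(p)\sim|p|^\gamma$, $\omega(k)\sim|k|^\beta$ and $|v(k)|\sim|k|^{-\alpha}$ at infinity. The model is subcritical in the sense of~\cite{La} if $d-2\alpha<2\max\{\beta,\gamma\}$. Then the emission of a single boson of large momentum is a small effect.

States with many bosons give a second condition. Confining the particle to a ball of radius $1/L$ costs an energy of order $L^\gamma$. A coherent state of bosons with momenta of order $L$ then gains an energy of order $\int_{|k|\sim L}|v|^2/\omega\sim L^{d-2\alpha-\beta}$, and stability requires the cost to dominate. Both conditions hold exactly when
\begin{equation}\label{eq:nu}
\nu:=\beta+\max\{\beta,\gamma\}-(d-2\alpha)>0 .
\end{equation}
For $\beta\le\gamma$ and $\delta:=d-2\alpha-\gamma$, subcriticality means $\delta<\gamma$, while~\eqref{eq:nu} means $\delta<\beta$.

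\subsection{Main result}

\begin{assumption}\label{ass}
The function $\omega:\R^d\to[0,\infty)$ is even, Borel and positive almost everywhere. The function $\Omega:\R^d\to[0,\infty)$ is even and continuous. There are $\gamma\in(0,2]$ and $c,C>0$ such that for all $p,h\in\R^d$
\begin{equation}\label{eq:Omega}
\Omega(p)\ge c|p|^\gamma-C,\qquad |\Omega(p+h)+\Omega(p-h)-2\Omega(p)|\le C|h|^\gamma .
\end{equation}
\end{assumption}

This is assumed throughout. Examples are $\Omega(p)=(m^2+p^2)^{\gamma/2}$ with $m\ge0$. No growth condition and no mass gap is imposed on $\omega$. Taking $p=0$ in the second inequality, we see that $1+\Omega(p)$ is comparable to $1+|p|^\gamma$. Hence $D(H_0):=D(H_0(P))$ does not depend on $P$.

For $0<\eta<1$ let $\fh_\eta$ be the Hilbert space of even, complex-valued functions with
\begin{equation}\label{eq:norm}
\|v\|_\eta^2:=\int\frac{|v(k)|^2\,\ud k}{\omega(k)\,(1+\omega(k)+|k|^\gamma)^{1-\eta}}<\infty .
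\end{equation}
We call $v\in\fh_\eta$ \emph{regular} if $v,\omega^{-1/2}v\in L^2$. Every $v\in\fh_\eta$ is the limit of the regular functions $v\,1(|k|+\omega(k)\le n)$. For regular $v$ the operator $\phi(v)(1+\ud\Gamma(\omega))^{-1/2}$ is bounded, so $H_v(P)$ is closed on $D(H_0)$, and self-adjoint if $v$ is real.

To define the counterterms, fix $\lambda\ge1$ and a regular $v$. By the implicit function theorem, the equation
\begin{equation}\label{eq:rencond}
\big\langle\vac,(H_{gv}(0)-e+\lambda)^{-1}\vac\big\rangle=(\Omega(0)+\lambda)^{-1}
\end{equation}
has a unique holomorphic solution $e=e(g)$ near $g=0$ with $e(0)=0$. Conjugation by $\Gamma(-1)$ shows that it is even. We set
\begin{equation}\label{eq:E}
e(g)=\sum_{n\ge1}g^{2n}E_n(v),\qquad E(v):=\sum_{n=1}^{n_*}E_n(v),\qquad n_*:=\lfloor1/\eta\rfloor .
\end{equation}
The $E_n(v)$ are given by ordinary perturbation theory and are real for real $v$. The first one is $E_1(v)=-\int v^2/(\Omega+\omega+\lambda)$.

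\begin{thm}\label{thm:H}
Let $0<\eta<1$ and $M>0$, and let $\lambda$ be sufficiently large. There exist a constant $C$ and, for every $P\in\R^d$ and every real $v$ with $\|v\|_\eta\le M$, a self-adjoint operator $H^\ren_v(P)\ge-C$ on $\cF$ with the following properties.
\begin{enumerate}[1)]
\item If $v$ is regular, then $H_v^\ren(P)=H_v(P)-E(v)$.
\item For any two such form factors $v,v'$,
\[
\sup_{P\in\R^d}\big\|(H^\ren_v(P)+\ui)^{-1}-(H^\ren_{v'}(P)+\ui)^{-1}\big\|\le C\|v-v'\|_\eta .
\]
\item The operator $H^\ren_v(P)$ determines $v$. The one-boson component of $z^2(H^\ren_v(P)+z)^{-1}\vac$ tends to $-v$ locally in measure as $z\to\infty$.
\item Let $v_\Lambda$ be real and regular, with $\|v_\Lambda\|_\eta\le M$ and $v_\Lambda\to v$ in $\fh_\eta$. Then
\[
\lim_{\Lambda\to\infty}\big(H_{v_\Lambda}(P)-E(v_\Lambda)\big)=H_v^\ren(P)
\]
in the norm resolvent sense. For other real numbers $E_\Lambda$, the family $H_{v_\Lambda}(P)-E_\Lambda$ has a self-adjoint strong resolvent limit if and only if $E_\Lambda-E(v_\Lambda)$ converges, and it then converges in the norm resolvent sense. This is the case for $E_\Lambda=\inf\operatorname{spec}H_{v_\Lambda}(0)$.
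\end{enumerate}
\end{thm}

The proof is given at the end of Section~\ref{sect:constr}. Since 2) is uniform in $P$, the full Hamiltonians $\int^\oplus H_{v_\Lambda}(P)\,\ud P-E(v_\Lambda)$ also converge in the norm resolvent sense. The next theorem, proved in Section~\ref{sect:sharp}, shows that the exponent in~\eqref{eq:nu} cannot be improved.

\begin{thm}\label{thm:sharp}
Let $\omega$ be locally bounded, and let $v$ be real and even with $\omega^{-1/2}v\in L^2_{\mathrm{loc}}$. Suppose that $\omega(k)\asymp|k|^\beta$ and $|v(k)|\asymp|k|^{-\alpha}$ for $|k|\ge1$, where $\beta\ge0$ and $\alpha\in\R$. Let $v_\Lambda=v\,1(|k|\le\Lambda)$, $g\in\R\setminus\{0\}$ and $H_\Lambda(P)=H_{gv_\Lambda}(P)$.
\begin{enumerate}[1)]
\item Let $\nu>0$ and $0<s<\nu/2$. There are numbers $E_\Lambda$ such that $H_\Lambda(P)-E_\Lambda$ is bounded below uniformly in $\Lambda$ and $P$, and converges in the norm resolvent sense with error $O(\Lambda^{-s})$, uniformly in $P$.
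\item Suppose that $\nu<0$; or that $\nu=0$ and $\beta\ge\gamma$; or that $\nu=0$ and $|g|$ is sufficiently large. Let $\Lambda_j\to\infty$ and $e_j\in\R$ be such that $H_{\Lambda_j}(Q)-e_j$ is bounded below uniformly in $j$ and $Q$. Then for no $P$ does $H_{\Lambda_j}(P)-e_j$ converge to a self-adjoint operator in the strong resolvent sense.
\end{enumerate}
\end{thm}

The closest earlier result is~\cite[Thm.~1.2]{La}, which builds on~\cite{La20}. Its hypotheses are that the functions are radial, $\gamma\in\{1,2\}$, $\Omega\gtrsim|p|^\gamma$ has bounded derivatives of order $\gamma$, $\omega\gtrsim(1+k^2)^{\gamma/2}$, and $|v|\lesssim|k|^{-\alpha}$ with $\alpha<d/2$ and $\delta<\gamma$. They imply Assumption~\ref{ass} and $v\in\fh_\eta$ for $\eta<1-\delta/\gamma$. By Theorem~\ref{thm:H}.4), the operator of~\cite{La} equals $H_v^\ren(P)$ up to a constant, and the convergence proved there holds in the norm resolvent sense. Alvarez and M\o ller~\cite{AM}, who treat a Yukawa-type model with a spatial cutoff, conjectured that their resolvent expansion would give this last statement.

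For $\beta<\gamma$, the results we know of use a single counterterm. Griesemer and W\"unsch~\cite{GW} treat $\Omega=p^2$ under a condition that amounts to $\delta<\beta/2$. Schmidt~\cite{Sch}, extending work with Lampart~\cite{LS}, treats $\delta<\gamma\beta^2/(\beta^2+2\gamma^2)$. For the dispersion relations of Nelson's model these ranges are $\delta<1/2$ and $\delta<2/9$. We obtain $\delta<1$ and show that $1$ is the threshold. For spin-boson models, a non-existence result in the spirit of Theorem~\ref{thm:sharp}.2) is proved in~\cite{HLV}.

Our proof does not use the iteration of~\cite{La}. It splits a product of two interacting resolvents into its vacuum expectation and a fluctuation. The expectation is controlled by the condition~\eqref{eq:rencond}, and the fluctuation by rotating the field into an independent copy. The rotation is a Fock space version of the Maurey--Pisier argument for Gaussian measures~\cite{Pi}. The splitting is analogous to the spectral gap approach to singular stochastic PDEs~\cite{LOTT,HS}.

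\begin{rem}
Theorem~\ref{thm:sharp} leaves one case undecided, namely $\nu=0$, $\beta<\gamma$ at weak coupling. Its second part does not exclude limits without a uniform lower bound, or limits of a different kind (compare~\cite{Gr,FHV}). Unlike~\cite{GW,La,LS,Sch}, we do not describe the domain of the limit, and unlike~\cite{LS,Sch} we treat only one particle. For $\beta=\gamma$, $\delta\geq0$ and $\eta$ close to $1-\delta/\gamma$, our $n_*$ equals that of~\cite{La}. We do not claim that it is minimal for $\beta<\gamma$.
\end{rem}

\subsection{Notation}

The vacuum is $\vac$, the number operator is $\mathcal N$, and $\psi^{(n)}$ is the $n$-boson component of $\psi\in\cF$. We use the bilinear form $(\psi,\psi')=\langle\overline\psi,\psi'\rangle$. The operator $H_v(P)$ is symmetric for this form, also when $v$ is complex. Outside Theorem~\ref{thm:sharp} and its proof, constants implied by $\lesssim$ and $\asymp$ depend only on $\Omega,\gamma,\eta$. In particular they do not depend on $\lambda$.

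Points of $\Xi=\R^d\times[\lambda,\infty)$ are written $\xi=(P,z)$, $\xi'=(P',z')$. For $K=(k_1,\dots,k_n)$ we put
\[
\xi^K:=\Big(P-\sum_ik_i,\ z+\sum_i\omega(k_i)\Big),
\]
and we write $\xi^k$ if $n=1$. Functions on $\Xi^n$ are always weakly Borel, and integrals of operators are taken in the strong sense.

On $\cF\otimes\cF$ we denote the annihilation operators of the two factors by $a_k$ and $b_k$, and the fields by $\phi_a$ and $\phi_b$. We regard $\Psi\in\cF\otimes\cF$ as an $\cF$-valued function of the momenta $K$ of the $b$-bosons. If $Z$ is a function of one or more points of $\Xi$ with values in the bounded operators $\mathscr L(\cF)$, and $f$ is a scalar function, we define $\widehat Z$ on $\cF\otimes\cF$ and $\widetilde f$ on $\cF$ by
\begin{align*}
\big(\widehat Z(\xi,\xi')\Psi\big)(K)&=Z(\xi^K,\xi'^K)\Psi(K),\\
\big(\widetilde f(\xi,\xi')\psi\big)(K)&=f(\xi^K,\xi'^K)\psi(K).
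\end{align*}
For example, with $F_0(\xi)=z+\Omega(P)$ and $G_0=1/F_0$ we have $(H_0(P)+z)^{-1}=\widetilde G_0(\xi)$. The definition gives
\begin{equation}\label{eq:pull}
\widehat Z(\xi)b_k^*=b_k^*\widehat Z(\xi^k),\qquad b_k\widehat Z(\xi)=\widehat Z(\xi^k)b_k .
\end{equation}

\section{Construction of the Hamiltonian}\label{sect:constr}

In this section we derive the identities on which the construction rests, state two propositions, and deduce Theorem~\ref{thm:H} from them. The estimates are deferred to Section~\ref{sect:R}.

Identify $\cF\otimes\cF$ with the Fock space over $L^2\oplus L^2$. Let $W_\theta$ be the second quantised rotation with
\[
W_\theta^*a_kW_\theta=\cos\theta\,a_k+\sin\theta\,b_k,\qquad
W_\theta^*b_kW_\theta=-\sin\theta\,a_k+\cos\theta\,b_k .
\]
With $\iota\psi=\psi\otimes\vac$, define $\mathcal M:\mathscr L(\cF\otimes\cF)\to\mathscr L(\cF)$ by
\[
\mathcal M(B)=\int_0^{\pi/2}\iota^*W_\theta^*BW_\theta\,\iota\,\ud\theta .
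\]
This is a linear map of norm at most $\pi/2$.

\begin{lem}\label{lem:rot}
Let $v$ be regular and $e\in\C$. Suppose that $R(\xi)=(H_v(P)-e+z)^{-1}$ exists and is bounded uniformly on $\Xi$. Set $u(\xi)=R(\xi)\vac$, $G(\xi)=(\vac,u(\xi))$ and $O(\xi,\xi')=(u(\xi),u(\xi'))$. Then, writing $\widehat R=\widehat R(\xi)$, $\widehat R'=\widehat R(\xi')$ and $\phi_b=\phi_b(v)$,
\begin{align}
a_ku(\xi)&=-v(k)R(\xi^k)u(\xi)\quad\text{for almost every }k,\label{eq:rot0}\\
R(\xi)&=\widetilde G(\xi)+\mathcal M\big(\widehat R\phi_b\widehat R\big),\label{eq:rot1}\\
R(\xi)R(\xi')&=\widetilde O(\xi,\xi')+\mathcal M\big(\widehat R\phi_b\widehat R\widehat R'+\widehat R\widehat R'\phi_b\widehat R'\big).\label{eq:rot2}
\end{align}
\end{lem}

\begin{proof}
Let $\mathbb H_0$ be the operator $H_0(P)$ formed with the total momentum and energy of both species of bosons. It commutes with $W_\theta$. Since $\phi(v)$ is infinitesimally bounded by $\ud\Gamma(\omega)$, the operators $(H_0(P)+z)R(\xi)$ are bounded uniformly on $\Xi$. Hence $\widehat R$ maps into $D(\mathbb H_0)$ and is the inverse of $\mathbb H_0+\phi_a-e+z$. Thus
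\[
R_\theta:=W_\theta^*\widehat RW_\theta=(\mathbb H_0+\cos\theta\,\phi_a+\sin\theta\,\phi_b-e+z)^{-1}.
\]
Both fields are $\mathbb H_0$-bounded, so $R_\theta$ is differentiable in norm, with
\[
\partial_\theta R_\theta=-R_\theta(-\sin\theta\,\phi_a+\cos\theta\,\phi_b)R_\theta=-W_\theta^*\widehat R\phi_b\widehat RW_\theta .
\]
At $\theta=0$ we have $\iota^*R_\theta\iota=R(\xi)$. At $\theta=\pi/2$ the operator $R_\theta$ is $\widehat R$ with the two species exchanged, so $\iota^*R_\theta\iota=\widetilde G(\xi)$. Integration in $\theta$ gives~\eqref{eq:rot1}. The same argument applied to $R_\theta R'_\theta$ gives~\eqref{eq:rot2}, because $(\vac,R(\xi)R(\xi')\vac)=O(\xi,\xi')$.

Finally, consider $R_\theta(\vac\otimes\vac)=W_\theta^*(u(\xi)\otimes\vac)$. Its component with $n$ bosons of type $a$ and one boson of type $b$, of momentum $k$, is $\sin\theta\cos^n\!\theta\,(a_ku(\xi))^{(n)}$. Differentiation at $\theta=0$ gives~\eqref{eq:rot0}, which is the usual pull-through formula.
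\end{proof}

The number $e$ does not appear explicitly in these identities. Moreover, by $R(P,z)=\int_z^\infty R(P,s)^2\ud s$, a product of three resolvents can be expressed through products of two. Together with an equation for the scalar function $G$, this gives a closed system. We will solve it on the ball
\[
B_\lambda:=\{v\in\fh_\eta:\|v\|_\eta<\eps\lambda^{\eta/2}\},
\]
where $\eps>0$ depends only on $\Omega,\gamma,\eta$ and is fixed in Section~\ref{sect:fp}. The outcome is the following.

\begin{prop}\label{prop:R}
For every $\lambda\ge1$ there are holomorphic maps $B_\lambda\ni v\mapsto R_v(\xi)\in\mathscr L(\cF)$, $\xi\in\Xi$, and numbers $e_\lambda(v)$, defined for regular $v\in B_\lambda$, with the following properties.
\begin{enumerate}[a)]
\item $\|R_v(P,z)-(H_0(P)+z)^{-1}\|\lesssim z^{-1}(\lambda/z)^{\eta/2}$.
\item Let $v\in B_\lambda$ be regular. The function $g\mapsto e_\lambda(gv)$ is holomorphic on $\{g:gv\in B_\lambda\}$ and equals $e(g)$ of~\eqref{eq:E} near zero. Moreover, $|e_\lambda(v)|\lesssim\lambda^{-\eta/2}\|v\|_\eta\|v\|_{L^2}$ and
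\begin{equation}\label{eq:leftinv}
R_v(P,z)\big(H_v(P)-e_\lambda(v)+z\big)\psi=\psi,\qquad\psi\in D(H_0).
\end{equation}
\item For almost every $k$, $(R_v(\xi)\vac)^{(1)}(k)=-v(k)\,\big(R_v(\xi^k)\vac,R_v(\xi)\vac\big)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:E}
There is a bounded holomorphic function $\cE$ on $\frac12B_\lambda$ such that $\cE(v)=e_\lambda(v)-E(v)$ for regular $v$.
\end{prop}

Both propositions are proved in Section~\ref{sect:props}.

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Take $\lambda\ge1$ with $4M<\eps\lambda^{\eta/2}$. By Proposition~\ref{prop:R}a), Proposition~\ref{prop:E} and Cauchy's estimate, $R_v(\xi)$ and $\cE(v)$ are Lipschitz functions of $v$ on $\{\|v\|_\eta\le M\}$, uniformly in $\xi$.

Let $v$ be real and regular. Then $e_\lambda(v)$ is real, since $e(g)$ has real Taylor coefficients. So $A_v(P):=H_v(P)-e_\lambda(v)$ is self-adjoint. By~\eqref{eq:leftinv}, $A_v(P)+z$ has a bounded left inverse for every $z\ge\lambda$, and is therefore invertible. Hence $A_v(P)\ge-\lambda$ and $R_v(P,z)=(A_v(P)+z)^{-1}$.

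A general real $v$ is a limit of real regular ones of no larger norm. The operators $R_v(P,z)$, $z\ge\lambda$, are thus non-negative and satisfy the resolvent identity. In particular their kernel is independent of $z$. It is trivial, because $zR_v(P,z)\to1$ strongly by Proposition~\ref{prop:R}a). Therefore $R_v(P,z)=(A_v(P)+z)^{-1}$ for a self-adjoint $A_v(P)\ge-\lambda$. The number $\cE(v)$ is real by continuity, and we define
\[
H_v^\ren(P):=A_v(P)+\cE(v).
\]
The lower bound and 1) are immediate. For non-real $\zeta$ we have, omitting $P$,
\[
(A_v+\zeta)^{-1}-(A_{v'}+\zeta)^{-1}
=\frac{A_v+\lambda}{A_v+\zeta}\,\big(R_v(\lambda)-R_{v'}(\lambda)\big)\,\frac{A_{v'}+\lambda}{A_{v'}+\zeta}.
\]
Taking $\zeta=\cE(v)+\ui$ and using the two Lipschitz bounds gives 2). By Proposition~\ref{prop:R}a), both $zR_v(\xi)\vac$ and $zR_v(\xi^k)\vac$ tend to $\vac$ as $z\to\infty$, so 3) follows from Proposition~\ref{prop:R}c).

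The first claim of 4) follows from 1) and 2). Write $L_\Lambda=H^\ren_{v_\Lambda}(P)$ and $c_\Lambda=E(v_\Lambda)-E_\Lambda$. If $c_\Lambda$ converges, then $L_\Lambda+c_\Lambda$ converges in the norm resolvent sense. Conversely, let $L_\Lambda+c_\Lambda\to L'$ in the strong resolvent sense. The product $(L_\Lambda+c_\Lambda+\ui)^{-1}(L_\Lambda+\ui)^{-1}$ has norm at most $2/|c_\Lambda|$ and an injective strong limit. So $c_\Lambda$ stays bounded as $\Lambda\to\infty$. Every limit point $c$ satisfies $H_v^\ren(P)+c=L'$, so there is only one. Finally, norm resolvent convergence with a uniform lower bound implies that $\inf\operatorname{spec}H_{v_\Lambda}(0)-E(v_\Lambda)$ converges.
\end{proof}

\section{Construction of $R$}\label{sect:R}

\subsection{Families of operators on $\cF$ and their products}

Let $f$ be a function on $\Xi^n$ with values in a Banach space. Let $f_h$ be obtained by adding $h\in\R^d$ to all of its momentum arguments. For $\zeta>0$ we define, pointwise on $\Xi^n$,
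\[
[f]_\zeta:=\|f\|+2\sup_h\frac{\|f_h-f\|}{\tau}+\sup_h\frac{\|f_h+f_{-h}-2f\|}{\tau^2},\qquad
\tau:=\Big(\frac{|h|^\gamma}{\zeta}\Big)^{1/2},
\]
where the suprema are over $0<\tau\le1$. This quantity increases with $\zeta$. We write $[f]$ when $\zeta=\min\{z_1,\dots,z_n\}$. A bound on $[f]$ thus remains valid at every smaller scale $\zeta$, and we use this without comment. For a positive weight $\mu$, let $\cK(\mu)$ be the Banach space of functions with $\|f\|_\mu:=\sup\,[f]/\mu<\infty$. Our weights are
\begin{gather*}
\rho(\xi)=z+|P|^\gamma,\qquad w(\xi)=\Big(\frac\lambda z\Big)^{\eta/2}\frac1{\sqrt{z\rho(\xi)}},\\
m(\xi,\xi')=\frac1{zz'}\Big(1+\frac{|P-P'|^\gamma}{\max\{z,z'\}}\Big)^{-(1-\eta)/2}.
\end{gather*}
The weight $m$ will bound $R(\xi)R(\xi')$. Its decay in $P-P'$ accounts for the recoil of the particle, and this is what allows $\omega$ to grow more slowly than $\Omega$.

\begin{lem}\label{lem:diff}
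\begin{enumerate}[a)]
\item For any bilinear product of norm at most one, $[ff']_\zeta\le[f]_\zeta[f']_\zeta$.
\item Let $f$ be a scalar function on $\Xi$ with $|f|\le\rho$, and with $|f_h+f_{-h}-2f|\le\rho\,|h|^\gamma/z$ for $|h|^\gamma\le z$. Then $[f]\lesssim\rho$.
\item $[F_0]\lesssim\rho$ and $[G_0]\lesssim1/\rho$.
\end{enumerate}
\end{lem}

The elementary proof is in Appendix~\ref{app:diff}. We now set
\[
\kappa(z,k):=z\,m(\xi^k,\xi)=\frac1{z+\omega(k)}\Big(1+\frac{|k|^\gamma}{z+\omega(k)}\Big)^{-(1-\eta)/2}.
\]

\begin{lem}\label{lem:weights}
The weight $m$ is symmetric, and for $s\ge z$ we have
\begin{align}
m((P,s),\xi')&\le(z/s)^{(1+\eta)/2}\,m(\xi,\xi'),\label{eq:m1}\\
(z+\omega(k))\,m(\xi^k,\xi'^k)&\le z\,m(\xi,\xi'),\label{eq:m2}\\
\big(z\rho(\xi)\,z'\rho(\xi')\big)^{-1/2}&\le2\,m(\xi,\xi'),\label{eq:m3}\\
\int|v(k)|^2\,\frac{z+\omega(k)}{\omega(k)}\,\kappa(z,k)^2\,\ud k&\le z^{-\eta}\|v\|_\eta^2.\label{eq:m4}
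\end{align}
In particular $m(\xi^K,\xi'^K)\le m(\xi,\xi')$ for all $K$.
\end{lem}

\begin{proof}
The function $\chi(s)=(1+|P-P'|^\gamma/s)^{-(1-\eta)/2}$ is increasing, and $\chi(ts)\le t^{(1-\eta)/2}\chi(s)$ for $t\ge1$. This gives~\eqref{eq:m1}. With $\bar z=\max\{z,z'\}$ it also gives $\chi(\bar z+\omega)\le(1+\omega/z')\chi(\bar z)$, which is~\eqref{eq:m2}. One of $|P|,|P'|$ is at least $|P-P'|/2$, so
\[
\frac{\rho(\xi)\rho(\xi')}{zz'}\ge\frac14\Big(1+\frac{|P-P'|^\gamma}{\bar z}\Big),
\]
and~\eqref{eq:m3} follows. For~\eqref{eq:m4}, use $z\ge1$ and $(z+\omega)\kappa^2=(z+\omega)^{-\eta}(z+\omega+|k|^\gamma)^{\eta-1}$.
\end{proof}

For an $\mathscr L(\cF)$-valued $X\in\cK(m)$ define
\begin{equation}\label{eq:Y}
Y(\xi_1,\xi_2,\xi_3):=\int_{z_2}^\infty X\big(\xi_1,(P_2,s)\big)\,X\big((P_2,s),\xi_3\big)\,\ud s
\end{equation}
and
\begin{align}
Z_1(k;\xi,\xi')&:=Y(\xi^k,\xi,\xi')+Y(\xi^k,\xi'^k,\xi'),\notag\\
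Z_2(k;\xi,\xi')&:=Y(\xi,\xi^k,\xi'^k)+Y(\xi,\xi',\xi'^k),\notag\\
\mathcal Q_v(X)&:=\int v(k)\big(b_k^*\widehat Z_1(k)+\widehat Z_2(k)b_k\big)\,\ud k .\label{eq:Q}
\end{align}
Suppose that $X(\xi,\xi')=R(\xi)R(\xi')$, with $R$ as in Lemma~\ref{lem:rot}. Then $Y=R(\xi_1)R(\xi_2)R(\xi_3)$, and by~\eqref{eq:pull} the operator $\mathcal Q_v(X)$ is the argument of $\mathcal M$ in~\eqref{eq:rot2}. The following bound is the main estimate of the paper.

\begin{lem}\label{lem:Q}
For $v\in\fh_\eta$ and $X\in\cK(m)$ we have $\|\mathcal Q_v(X)\|_m\lesssim\lambda^{-\eta/2}\|v\|_\eta\|X\|_m^2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:diff}a) and~\eqref{eq:m1},
\[
[Y]\le\|X\|_m^2\,m(\xi_1,\xi_2)m(\xi_2,\xi_3)\int_{z_2}^\infty\Big(\frac{z_2}s\Big)^{1+\eta}\ud s
=\frac{\|X\|_m^2}\eta\,z_2\,m(\xi_1,\xi_2)m(\xi_2,\xi_3).
\]
For the first terms of $Z_1$ and $Z_2$, the weight on the right is, respectively,
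\begin{align*}
z\,m(\xi^k,\xi)\,m(\xi,\xi')&=\kappa(z,k)\,m(\xi,\xi'),\\
(z+\omega(k))\,m(\xi,\xi^k)\,m(\xi^k,\xi'^k)&\le\kappa(z,k)\,m(\xi,\xi'),
\end{align*}
where we used~\eqref{eq:m2}. The other two terms give the same expressions with $\xi$ and $\xi'$ exchanged. Hence
\[
[Z_i(k)]\lesssim\|X\|_m^2\big(\kappa(z,k)+\kappa(z',k)\big)\,m(\xi,\xi'),\qquad i=1,2.
\]
The claim now follows from Lemma~\ref{lem:op} with $\mu=m$.
\end{proof}

\subsection{The fixed point equation}\label{sect:fp}

The unknowns are a scalar function $S\in\cK(\rho)$, an $\cF$-valued function $y\in\cK(w)$ and an $\mathscr L(\cF)$-valued function $X\in\cK(m)$. For a resolvent as in Lemma~\ref{lem:rot} they will be
\begin{equation}\label{eq:data}
S=1/G-F_0,\qquad y=u-G\vac,\qquad X(\xi,\xi')=R(\xi)R(\xi').
\end{equation}
For a general triple $(S,y,X)$ with $\|S\|_\rho$ small we therefore \emph{define}
\[
F=F_0+S,\qquad G=1/F,\qquad u=G\vac+y,\qquad O(\xi,\xi')=(u(\xi),u(\xi')),
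\]
and we let $N$ be the part of $F^2\,(y,y)$ that is even in $P$.

Let $J:L^2(\R^d,\cF)\to\cF$ be the contraction for which $(Jf)^{(0)}=0$ and $(Jf)^{(n)}$ is $n^{-1/2}$ times the symmetrisation of $f(k_1)^{(n-1)}(k_2,\dots,k_n)$. It maps the function $k\mapsto a_k\psi$ to $\psi-\psi^{(0)}\vac$. We define $\Phi_v(S,y,X)=(S^+,y^+,X^+)$ by
\begin{align}
S^+(P,z)&=\int_\lambda^zN(0,s)\,\ud s-\int_z^\infty\big(N(P,s)-N(0,s)\big)\,\ud s,\label{eq:S+}\\
y^+(\xi)&=-J\Big(k\mapsto v(k)\int_z^\infty X\big(\xi^k,(P,s)\big)\,u(P,s)\,\ud s\Big),\label{eq:y+}\\
X^+&=\widetilde O+\mathcal M\big(\mathcal Q_v(X)\big).\label{eq:X+}
\end{align}

\begin{lem}\label{lem:Phi}
There are $r_0\in(0,1]$ and $C_1\ge1$, depending only on $\Omega,\gamma,\eta$, with the following property. On the set $\|S\|_\rho,\|y\|_w<r_0$, the map $\Phi$ is jointly holomorphic in $(v,S,y,X)$, and
\begin{equation}\label{eq:Phi}
\begin{gathered}
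\|S^+\|_\rho\le C_1\|y\|_w^2,\qquad
\|y^+\|_w\le C_1\lambda^{-\eta/2}\|v\|_\eta\|X\|_m,\\
\|X^+\|_m\le C_1+C_1\lambda^{-\eta/2}\|v\|_\eta\|X\|_m^2 .
\end{gathered}
\end{equation}
Moreover, $|S^+|\lesssim(\lambda/z)^\eta\rho$, and the function $\widetilde G_0(\xi)\widetilde G_0(\xi')$ has norm at most $C_1$ in $\cK(m)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:diff}, the series $G=G_0\sum_{n\geq0}(-G_0S)^n$ converges in $\cK(1/\rho)$ if $r_0$ is small. Thus $[F]\lesssim\rho$, $[G]\lesssim1/\rho$ and $[u]\lesssim1/\rho+w$. This implies
\begin{equation}\label{eq:u}
[u]\lesssim(z\rho)^{-1/2},\qquad\int_z^\infty[u](P,s)^2\,\ud s\lesssim\frac1{\rho(P,z)}.
\end{equation}

\emph{Bound on $S^+$.} We have $[N](P,s)\le t\,(\lambda/s)^\eta\rho(P,s)/s$ with $t\lesssim\|y\|_w^2$. It follows that
\[
|N(P,s)-N(0,s)|\le3t\,(\lambda/s)^\eta\,|P|^\gamma/s .
\]
Indeed, for $|P|^\gamma>s$ we bound the two terms separately. For $|P|^\gamma\le s$ we use that $N$ is even, so that $N(P,s)-N(0,s)$ is half of a second difference at zero. Integrating in $s$ gives $|S^+|\lesssim t(\lambda/z)^\eta\rho$. Since $\rho(P,s)/s$ decreases in $s$, we also have, for $|h|^\gamma\le z$,
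\[
|S^+_h+S^+_{-h}-2S^+|\le t\,\frac{\rho(P,z)}z\int_z^\infty\Big(\frac\lambda s\Big)^\eta\frac{|h|^\gamma}s\,\ud s
\le\frac t\eta\,\rho(P,z)\frac{|h|^\gamma}z .
\]
Lemma~\ref{lem:diff}b) gives $\|S^+\|_\rho\lesssim t$.

\emph{Bound on $y^+$.} By~\eqref{eq:m1}, $\int_z^\infty m(\xi^k,(P,s))^2\ud s\le\kappa(z,k)^2/(\eta z)$. The Cauchy--Schwarz inequality and~\eqref{eq:u} then give
\[
\Big[\int_z^\infty X\big(\xi^k,(P,s)\big)u(P,s)\,\ud s\Big]_z\lesssim\|X\|_m\frac{\kappa(z,k)}{\sqrt{z\rho}} .
\]
By~\eqref{eq:m4}, the $L^2$-norm of $v\,\kappa(z,\cdot)$ is at most $z^{-\eta/2}\|v\|_\eta$. This proves the bound on $y^+$.

\emph{Bound on $X^+$.} By~\eqref{eq:u} and~\eqref{eq:m3}, $[O]\lesssim m$. Since $m(\xi^K,\xi'^K)\le m(\xi,\xi')$, also $[\widetilde O]\lesssim m$. For $S=0$, $y=0$ this is the bound on $\widetilde G_0(\xi)\widetilde G_0(\xi')$. The second term of~\eqref{eq:X+} is bounded by Lemma~\ref{lem:Q}.

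These estimates apply equally when repeated factors are replaced by different functions. So $S^+,y^+,X^+$ are sums of bounded multilinear expressions in $v,F,y,u,X$. As $F$ and $u\in\cK(1/\rho+w)$ are holomorphic in $(S,y)$, the map $\Phi$ is holomorphic.
\end{proof}

We now fix
\[
r=\min\Big\{r_0,\ \frac1{4C_1},\ \frac1{4+2\Omega(0)}\Big\},\qquad\eps=\frac r{64C_1^2}.
\]
We give the triples $(S,y,X)$ the norm $\max\{\|S\|_\rho/r,\ \|y\|_w/r,\ \|X\|_m/(8C_1)\}$, and denote the open unit ball by $\mathcal U$. The next argument is a simple case of the Earle--Hamilton theorem~\cite{EH}.

\begin{lem}\label{lem:fp}
For $v\in B_\lambda$ the map $\Phi_v$ has exactly one fixed point $(S_v,y_v,X_v)$ in $\mathcal U$. It depends holomorphically on $v$.
\end{lem}

\begin{proof}
By~\eqref{eq:Phi}, $\Phi_v$ maps $\mathcal U$ into the closed ball of radius $1/4$. On that ball its derivative has norm at most $(1/4)/(3/4)=1/3$, by Cauchy's estimate. So there is a unique fixed point. It is the limit of the holomorphic functions $v\mapsto\Phi_v^n(0)$, uniformly on $B_\lambda$.
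\end{proof}

It remains to relate the fixed point to the Hamiltonian. By holomorphy, it will be enough to do this at very small coupling.

\begin{lem}\label{lem:small}
Let $v$ be regular and let $|g|$ be sufficiently small, depending on $v$ and $\lambda$. Then $R(\xi)=(H_{gv}(P)-e(g)+z)^{-1}$ exists on $\Xi$ with $\|R(\xi)\|\le2/z$, and the triple~\eqref{eq:data} equals $(S_{gv},y_{gv},X_{gv})$. Moreover,
\begin{equation}\label{eq:e}
e(g)=(\lambda+\Omega(0))\int gv(k)\,y(0,\lambda)^{(1)}(k)\,\ud k .
\end{equation}
\end{lem}

\begin{proof}
In this proof $C_v$ denotes constants that may depend on $v$ and $\lambda$. Let $T=(g\phi(v)-e(g))\widetilde G_0$, and let $T^t$ be its transpose for the bilinear form. Lemma~\ref{lem:diff}c) gives
\[
\big[(1+\ud\Gamma(\omega))^{1/2}\widetilde G_0\big]\lesssim\sup_{E\ge0}\frac{(1+E)^{1/2}}{z+E}\le z^{-1/2}.
\]
Hence $[T]=[T^t]\le C_v|g|z^{-1/2}$, which is at most $1/2$ for small $g$. By the Neumann series,
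\[
R=\widetilde G_0(1+T)^{-1}=(1+T^t)^{-1}\widetilde G_0 ,
\]
and $\|R\|\le2/z$. Using the second form for $R(\xi)$ and the first for $R(\xi')$, we get $\|X\|_m\le4C_1$.

The second form also gives $u=G_0\,(\vac+q)$ with $[q]\le C_v|g|z^{-1/2}$. Therefore
\[
[y]\le C_v|g|\,z^{-1/2}\rho^{-1}\le C_v|g|\,w,\qquad
[S]=\big[F_0\big((1+q^{(0)})^{-1}-1\big)\big]\le C_v|g|\rho .
\]
So $(S,y,X)\in\mathcal U$ for small $g$.

We check that this triple is fixed by $\Phi_{gv}$. We have $R(P,z)=\int_z^\infty R(P,s)^2\ud s$, so $y^+=y$ by~\eqref{eq:rot0} and $X^+=X$ by~\eqref{eq:rot2}. The reflection $k\mapsto-k$ transforms $H_{gv}(P)$ into $H_{gv}(-P)$, so $F^2\,(y,y)$ is even in $P$ and equals $N$. From $\partial_zG=-(u,u)=-G^2-(y,y)$ we obtain
\[
\partial_zS=N .
\]
The vacuum component of $(H_{gv}(P)-e(g)+z)u=\vac$, multiplied by $F$, reads
\begin{equation}\label{eq:SD}
S=-e(g)+F\int gv(k)\,y^{(1)}(k)\,\ud k .
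\end{equation}
The last term is $O(z^{-1/2})$, so $S(P,z)-S(0,z)\to0$ as $z\to\infty$. Also, $S(0,\lambda)=0$ by~\eqref{eq:rencond}. We integrate $\partial_zS(0,z)$ starting from $\lambda$, and $\partial_z(S(P,z)-S(0,z))$ starting from infinity. This gives $S=S^+$. Finally,~\eqref{eq:e} is~\eqref{eq:SD} at $\xi=(0,\lambda)$.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:R} and~\ref{prop:E}}\label{sect:props}

We use the following \emph{continuation principle}. Suppose that two holomorphic functions on $B_\lambda$ agree at $gv$ for each regular $v$ and all sufficiently small $g$, depending on $v$. By the identity theorem in $g$ they agree at all regular points of $B_\lambda$, and by density they agree everywhere.

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Let $G_v,u_v$ be the functions formed from the fixed point. Define
\begin{align*}
R_v(P,z)&:=\int_z^\infty X_v\big((P,s),(P,s)\big)\,\ud s,\\
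e_\lambda(v)&:=(\lambda+\Omega(0))\int v(k)\,y_v(0,\lambda)^{(1)}(k)\,\ud k\qquad(v\text{ regular}).
\end{align*}
Then $R_v(\xi)$ is holomorphic in $v$. For regular $v$ and small $g$, Lemma~\ref{lem:small} shows that $e_\lambda(gv)=e(g)$ and that $R_{gv}$ is the resolvent of $H_{gv}(P)-e(g)$.

\emph{a)} By~\eqref{eq:rot1}, \eqref{eq:pull} and the continuation principle,
\[
R_v(\xi)=\widetilde G_v(\xi)+\mathcal M\Big(\int v(k)\big(b_k^*\widehat X_v(\xi^k,\xi)+\widehat X_v(\xi,\xi^k)b_k\big)\ud k\Big).
\]
Here Lemma~\ref{lem:op} applies with $\mu=1/z$, since $m(\xi^k,\xi)=\kappa(z,k)/z$. It shows that the second term is holomorphic in $v$ and has norm $\lesssim z^{-1-\eta/2}\|v\|_\eta\le z^{-1}(\lambda/z)^{\eta/2}$. For the first term, Lemma~\ref{lem:Phi} gives $|G_v-G_0|=|S_vG_vG_0|\lesssim z^{-1}(\lambda/z)^\eta$.

\emph{b)} The function $g\mapsto e_\lambda(gv)$ is holomorphic by Lemma~\ref{lem:fp}. The bound on $e_\lambda(v)$ follows from~\eqref{eq:Phi} and $w(0,\lambda)=1/\lambda$. For fixed $\psi\in D(H_0)$, the left side of~\eqref{eq:leftinv}, evaluated at $gv$, is holomorphic in $g$. It equals $\psi$ for small $g$, and hence for $g=1$.

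\emph{c)} The continuation principle gives $R_v(\xi)\vac=u_v(\xi)$ and
\[
\int_z^\infty\big(\vac,X_v(\xi',(P,s))u_v(P,s)\big)\ud s=\big(u_v(\xi'),u_v(\xi)\big).
\]
The claim is now the one-boson component of~\eqref{eq:y+}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
We indicate the dependence on $\lambda$ by a superscript, and compare the fixed points for $\lambda$ and $2\lambda$ at $\xi=(0,2\lambda)$. For $v\in B_\lambda\subset B_{2\lambda}$ set
\[
\Delta_\lambda(v):=\frac{G_v^\lambda(\xi)-G_v^{2\lambda}(\xi)}{\big(u_v^\lambda(\xi),u_v^{2\lambda}(\xi)\big)}.
\]
At this point, both fixed points satisfy $|F|\le2\lambda(2+\Omega(0))$, $\|y\|\le r/(2\lambda)$ and $y^{(0)}=0$. By the choice of $r$, the denominator has modulus at least $\frac34(2\lambda)^{-2}(2+\Omega(0))^{-2}$. The numerator has modulus $\lesssim1/\lambda$. So $\Delta_\lambda$ is holomorphic on $B_\lambda$, and $|\Delta_\lambda|\lesssim\lambda$.

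For regular $v$ and small $g$, the resolvent identity gives
\begin{equation}\label{eq:Delta}
\Delta_\lambda(gv)=e_\lambda(gv)-e_{2\lambda}(gv).
\end{equation}
By the identity theorem this holds whenever $gv\in B_\lambda$. In particular, $\Delta_\lambda$ is even.

Now let $v\in\frac12B_\lambda$ and $j\ge0$. The function $g\mapsto\Delta_{2^j\lambda}(gv)$ is even, holomorphic and of modulus $\lesssim2^j\lambda$ on the disc $|g|<2\cdot2^{j\eta/2}$. Subtract its Taylor polynomial of degree $2n_*$, and let $\cE_j(v)$ be the value of the difference at $g=1$. By Cauchy's formula, $\cE_j$ is holomorphic in $v$ and
\[
|\cE_j(v)|\lesssim2^j\lambda\sum_{n>n_*}(4\cdot2^{j\eta})^{-n}\le\lambda\,2^{j(1-(n_*+1)\eta)}.
\]
Since $(n_*+1)\eta>1$, the sum $\cE:=\sum_j\cE_j$ is bounded and holomorphic on $\frac12B_\lambda$.

For regular $v$, Proposition~\ref{prop:R}b) shows that $e_{2^j\lambda}(gv)\to0$ uniformly on $|g|\le2$. By~\eqref{eq:Delta}, $\sum_j\Delta_{2^j\lambda}(gv)=e_\lambda(gv)$ uniformly on this disc. We may therefore sum the Taylor polynomials as well, and obtain $\cE(v)=e_\lambda(v)-E(v)$.
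\end{proof}

\section{Sharpness of the threshold}\label{sect:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For small $\eta$ and $\nu>0$ we have $v\in\fh_\eta$ and $\|v-v_\Lambda\|_\eta^2\lesssim\Lambda^{-\nu+\eta\max\{\beta,\gamma\}}$. So 1) follows from Theorem~\ref{thm:H}.

For 2), we shift the $e_j$ by a constant so that $A_j(Q):=H_{\Lambda_j}(Q)-e_j\ge0$ for all $j$ and $Q$. Suppose that $A_j(P)$ converges to a self-adjoint operator $A$ in the strong resolvent sense. Then $A\ge0$ and
\[
\psi_j:=(A_j(P)+1)^{-1}\vac\longrightarrow\psi:=(A+1)^{-1}\vac,\qquad\langle\vac,\psi\rangle>0 .
\]
We have $\|\psi_j\|\le1$ and $\langle\psi_j,A_j(P)\psi_j\rangle\le1$. By~\eqref{eq:Omega},
\begin{equation}\label{eq:convex}
A_j(P+h)+A_j(P-h)\le2A_j(P)+C|h|^\gamma .
\end{equation}

\paragraph{The case $\beta\ge\gamma$.}
Here $\nu\le0$ means that $\int_{|k|\ge1}v^2/\omega^2=\infty$. Let $|k|\ge1$ and $R_{j,k}=(A_j(P-k)+1+\omega(k))^{-1}$, so that $\|R_{j,k}\|\le1/\omega(k)$. Since $A_j(P+k)\ge0$, the bound~\eqref{eq:convex} gives $\langle\psi_j,R_{j,k}^{-1}\psi_j\rangle\lesssim\omega(k)$. By the Cauchy--Schwarz inequality, there is $c_0>0$ such that for large $j$ and all $|k|\geq1$
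\[
\langle\psi_j,R_{j,k}\psi_j\rangle\ge\frac{\|\psi_j\|^4}{\langle\psi_j,R_{j,k}^{-1}\psi_j\rangle}\ge\frac{2c_0}{\omega(k)} .
\]
Since $\psi_j$ converges, there is $n$ such that $\Pi=1(\mathcal N\le n)$ satisfies $\|(1-\Pi)\psi_j\|\le c_0$ for all $j$. Then $\|\Pi R_{j,k}\psi_j\|\ge c_0/\omega(k)$ for large $j$. Applying~\eqref{eq:rot0} with $\lambda=1$, we obtain
\[
n+1\ge\int\|\Pi a_k\psi_j\|^2\,\ud k\ge c_0^2g^2\int_{1\le|k|\le\Lambda_j}\frac{v(k)^2}{\omega(k)^2}\,\ud k .
\]
The right side diverges, which is a contradiction.

\paragraph{The case $\beta<\gamma$.}
We use a trial state of Pekar type. Write $\Lambda=\Lambda_j\ge2$ and
\[
f=gv\,1(\Lambda/2\le|k|\le\Lambda),\qquad I=\int\frac{f^2}\omega\ge c_0g^2\Lambda^{\gamma-\nu},
\]
with $c_0>0$ independent of $g$ and $j$. Let $\Pi$ be the projection onto states with no boson in this shell, and let $\psi'=\Pi\psi_j$. The projection commutes with $A_j(P)-\phi(f)$, and $\|\phi(f)\psi'\|\le\|f\|_{L^2}$. We expand $\langle\psi_j,A_j(P)\psi_j\rangle$ and drop the non-negative term with $(1-\Pi)\psi_j$ on both sides. This gives
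\begin{equation}\label{eq:loc}
\langle\psi',A_j(P)\psi'\rangle\le1+2\|f\|_{L^2}.
\end{equation}

The inverse Fourier transform in $Q$, followed by multiplication with $e^{-\ui x\cdot\ud\Gamma(k)}$, turns $\int^\oplus A_j(Q)\,\ud Q$ into the non-negative operator
\[
\mathbf A=\Omega(-\ui\nabla_x)+\ud\Gamma(\omega)+g\int v_\Lambda(k)\big(e^{\ui k\cdot x}a_k+e^{-\ui k\cdot x}a_k^*\big)\ud k-e_j
\]
on $L^2(\R^d,\cF)$. Fix a smooth, real, even $\chi$ with support in $|x|\le1/2$ and $\|\chi\|_{L^2}=1$. Put $\chi_\Lambda(x)=\Lambda^{d/2}\chi(\Lambda x)$ and
\[
\Psi(x)=\chi_\Lambda(x)\,e^{\ui x\cdot(P-\ud\Gamma(k))}\psi' .
\]
The component of $\Psi$ at total momentum $P+h$ is $\psi'$ times the Fourier transform of $\chi_\Lambda$ at $h$. That transform is even, so~\eqref{eq:convex} and~\eqref{eq:loc} give
\[
\langle\Psi,\mathbf A\Psi\rangle\le1+2\|f\|_{L^2}+C_0\Lambda^\gamma\|\psi'\|^2,
\]
where $C_0$ depends only on $\Omega$ and $\chi$.

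Let $V$ be the Weyl operator with $V^*a_kV=a_k-f(k)/\omega(k)$. It preserves the domain of $\mathbf A$, and
\[
V^*\mathbf AV=\mathbf A-\phi(f)+I-2\int\frac{f(k)^2}{\omega(k)}\cos(k\cdot x)\,\ud k .
\]
The state $\Psi$ has no boson in the shell, so $\langle\Psi,\phi(f)\Psi\rangle=0$. On its support, $\cos(k\cdot x)\ge7/8$ for $|k|\le\Lambda$. Therefore
\[
0\le\langle V\Psi,\mathbf AV\Psi\rangle\le1+2\|f\|_{L^2}+\big(C_0\Lambda^\gamma-\tfrac34I\big)\|\psi'\|^2 .
\]
If $\nu<0$ and $j$ is large, or if $\nu=0$ and $g^2\ge4C_0/c_0$, then $C_0\Lambda^\gamma\le I/4$. Using $\|f\|_{L^2}^2\lesssim\Lambda^\beta I$, we conclude that
\[
\|\psi'\|^2\le\frac{2+4\|f\|_{L^2}}I\lesssim\Lambda^{(\beta-\gamma)/2}\longrightarrow0 .
\]
This contradicts $\|\psi'\|\ge\langle\vac,\psi_j\rangle\to\langle\vac,\psi\rangle>0$.
\end{proof}

\appendix

\section{Finite differences}\label{app:diff}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
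\emph{a)} Write $[f]_\zeta=x_0+2x_1+x_2$ and $[f']_\zeta=x_0'+2x_1'+x_2'$, following the definition. With $D_\pm f=f_{\pm h}-f$ we have
\[
D_\pm(ff')=f\,D_\pm f'+(D_\pm f)f'+(D_\pm f)(D_\pm f').
\]
Since $\tau\le1$, this gives
\[
[ff']_\zeta\le x_0x_0'+2(x_0x_1'+x_1x_0'+x_1x_1')+(x_0x_2'+x_2x_0'+2x_1x_1')\le[f]_\zeta[f']_\zeta .
\]

\emph{b)} Fix $z$ and omit it from the notation. Let $\tau=(|h|^\gamma/z)^{1/2}\in(0,1]$ and $n=\lfloor1/\tau\rfloor$. Since $\gamma\le2$, we have $|nh|^\gamma\le z$, and so $\rho(P+ih)\le3\rho(P)$ for $0\le i\le n$. The differences $d_i=f(P+(i+1)h)-f(P+ih)$, $0\le i<n$, therefore satisfy
\[
|d_i-d_0|\le3i\tau^2\rho(P),\qquad\Big|\sum_{i=0}^{n-1}d_i\Big|\le6\rho(P).
\]
Hence $|d_0|\le(6/n+3n\tau^2/2)\rho(P)\le14\tau\rho(P)$.

\emph{c)} By~\eqref{eq:Omega} and $z\ge1$ we have $F_0\asymp\rho$, and b) gives $[F_0]\lesssim\rho$. For $\tau\le1$ we also have $(F_0)_{\pm h}\asymp\rho$. The bound on $[G_0]$ then follows from
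\[
D_\pm G_0=-\frac{D_\pm F_0}{F_0^2}+\frac{(D_\pm F_0)^2}{F_0^2\,(F_0)_{\pm h}} .\qedhere
\]
\end{proof}

\section{Operator bounds}

The following lemma is a variant, with operator-valued kernels, of the standard bound on $a(v)$ in terms of $\ud\Gamma(\omega)$; compare~\cite[App.~B]{La}.

\begin{lem}\label{lem:op}
Let $v\in\fh_\eta$, and let $\mu$ be a weight with $\mu(\xi^K,\xi'^K)\le\mu(\xi,\xi')$ for all $K$. Suppose that $Z(k;\xi,\xi')\in\mathscr L(\cF)$ satisfies
\[
[Z(k)]\le\big(\kappa(z,k)+\kappa(z',k)\big)\,\mu(\xi,\xi').
\]
Then $B=\int v(k)\widehat Z(k)b_k\,\ud k$ and $B'=\int v(k)b_k^*\widehat Z(k)\,\ud k$ are bounded on $\cF\otimes\cF$, and
\[
[B]+[B']\lesssim\min\{z,z'\}^{-\eta/2}\,\|v\|_\eta\,\mu(\xi,\xi').
\]
The same holds, with $z'=z$, for functions of a single point $\xi$.
\end{lem}

\begin{proof}
For $\Psi$ with $n+1$ bosons of type $b$ and $K\in\R^{dn}$, the definition of $B$ is
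\[
(B\Psi)(K)=\sqrt{n+1}\int v(k)\,Z(k;\xi^K,\xi'^K)\,\Psi(K,k)\,\ud k .
\]
Put $E=\sum_{i\le n}\omega(k_i)$. By the Cauchy--Schwarz inequality, $\|(B\Psi)(K)\|^2$ is at most
\[
\Big(\int|v(k)|^2\frac{E+\omega(k)}{\omega(k)}\|Z(k;\xi^K,\xi'^K)\|^2\,\ud k\Big)
\Big(\int\frac{(n+1)\,\omega(k)}{E+\omega(k)}\|\Psi(K,k)\|^2\,\ud k\Big).
\]
By~\eqref{eq:m4}, applied at $z+E$ and at $z'+E$, the first factor is at most $4\min\{z,z'\}^{-\eta}\|v\|_\eta^2\,\mu(\xi,\xi')^2$. The integral of the second factor over $K$ equals $\|\Psi\|^2$, by the symmetry of $\Psi$. This bounds $\|B\|$.

The map $Z\mapsto B$ is linear and commutes with the translations $Z\mapsto Z_h$. Applying the same estimate to $(Z_h-Z)/\tau$ and to $(Z_h+Z_{-h}-2Z)/\tau^2$ therefore bounds $[B]$. Finally, $B'$ is the adjoint of the operator $B$ formed with $\overline v$ and $Z^*$.
\end{proof}

\end{document}
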